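# Failure of Restricted Quantifier Collapse by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt and Hrushovski proved that, over a pseudo-finite field of positive characteristic, some first-order property of a finite subset cannot be expressed by quantifiers of any order restricted to that subset. Their proof uses ramification theory and Ax's analysis of types. We give a proof by linear algebra over $\mathbb F_p$ and the pigeonhole principle. It treats all primes alike, and shows that the failure survives every expansion of the field.

The same count replaces the structural Ramsey theory in their theorem that Boolean algebras are persistently unrestricted. We also give a short proof of their hierarchy theorem for decidable theories, which now separates consecutive levels.

## 1. Introduction

Suppose $P$ is a finite subset of an infinite field. A sentence about $P$ may quantify over the whole field, as in "some translate of $P$ consists of squares". Or it may only test field-theoretic conditions on members of $P$, as in "any two members of $P$ differ by a square". Embedded finite model theory asks when sentences of the first kind can be traded for sentences of the second. If this is always possible, the theory has *restricted quantifier collapse* (RQC). The real and complex fields are standard examples [5, 11].

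Benedikt and Hrushovski [3] studied weaker forms of collapse. A theory is *$k$-RQC* if $k$th-order quantification over the finite part suffices, and *$\omega$-RQC* if the order may depend on the formula. We give simpler proofs of three central results of their paper, each with a stronger conclusion.

**Finite and pseudo-finite fields.** Our main target is the theorem that pseudo-finite fields of positive characteristic are not $\omega$-RQC. The proof in [3] first shows, by ramification theory, that $\sqrt{x_1+\dots+x_n}$ lies outside a certain compositum of algebraically closed fields. It then twists a Galois automorphism, builds a second pseudo-finite field from the result, and compares types in the two fields using [1]. Characteristic $2$ needs a variant of the argument.

Our proof (Theorem 3) uses none of these steps. It needs only that the field is infinite and that $\{z^p-z\}$ is an additive subgroup of index $p$. It applies unchanged to any expansion of the field.

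**Expanding the signature.** It is shown in [3] that no expansion of an atomless Boolean algebra is $\omega$-RQC, using the Ramsey property of lexicographically ordered Boolean algebras. We obtain this from one explicit finite configuration (Theorem 2). The same configuration handles Büchi arithmetic, as [3] suspected it could be handled.

**Separating the levels.** For each $k$, [3] gives a decidable theory that is $(k+2)$-RQC but not $k$-RQC. The proof imports Henson's antichain of digraphs, an interpretation of those digraphs in linear orders, and a theorem on truth definitions in finite models. We use ordinary cycles and a padding argument, and obtain $k+1$ in place of $k+2$ (Theorem 1). This answers a question in [3].

**Our techniques and their sources.** To refute collapse, one needs two finite sets that look alike locally but are separated by a sentence. In [3] such pairs are constructed. We get them by counting. A restricted-quantifier sentence can extract only polynomially many bits about how a new point relates to $n$ given points, whereas our sentences extract exponentially many.

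This is Nechiporuk's method of counting subfunctions [16], and our sentence for fields resembles the generalized addressing function of [2]. Related type counts and hypergraph codings occur in the study of $n$-dependence [7, 8], and multiples of the subgroup $\{z^p-z\}$ are used in [12, 15].

From [3] we keep the definition of linear spans and sums by orthogonality, the use of reciprocals to produce independent sets, and the plan of reducing the hierarchy to spectra through a Fraïssé limit. All of these are proved below. Forbidding an antichain of finite structures goes back to Henson [13], and padding is a classical device [17]. Hierarchies of higher-order spectra go back to Bennett [6] (see [9]), and we claim no priority for Proposition 3. Our comparisons, and the questions we quote, refer to the arXiv text [3]. We have not checked them against the journal version [4].

**Organization.** Section 2 fixes definitions. Section 3 separates the levels of collapse. Section 4 gives the counting lemma and applies it to Boolean algebras. Section 5 treats fields, and Section 6 discusses what remains. The proof of the main theorem consists of Lemma 2 and Section 5.1, and can be read on its own.

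## 2. Definitions and prior results

Let $T$ be a theory in a language $L$, and let $V$ be a finite relational signature disjoint from $L$. An *embedded finite model* is a pair $(M,I)$, where $M\models T$ and $I$ interprets $V$ by finite relations on $M$. Its *active domain* is the set of elements occurring in these relations. An *$L_V$ formula* is a first-order formula over $L\cup V$. We write $L_P$ when $V$ consists of one unary predicate $P$. Equivalence always means equivalence over embedded finite models.

The elements of a set have order $1$, and a relation of any arity among objects of order at most $j$ has order at most $j+1$. A *$k$-RQ formula* is built from first-order $L$-formulas, $V$-atoms and atoms $X(u_1,\dots,u_m)$, using Boolean connectives and quantifiers over objects of order at most $k$ over the active domain.

**Definition 1** ([3]). $T$ is *$k$-RQC* if, for every $V$, each $L_V$ sentence is equivalent to a $k$-RQ sentence. It is *$\omega$-RQC* if each $L_P$ formula is equivalent to a $k$-RQ formula for some $k$. It is *persistently unrestricted* if no consistent expansion of it is $\omega$-RQC.

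**Spectra.** A *pure* sentence is a higher-order sentence with no non-logical symbols. Its *spectrum* is the set of $n\ge1$ such that it holds in an $n$-element set. A *$k$-spectrum* is the spectrum of a pure sentence of order at most $k$. We use one case of Fagin's theorem [10]: if "$n\in J$" can be decided in time polynomial in $n$, then $J$ is a $2$-spectrum.

Put $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. A set is *elementary* if it is decidable in time $O(\exp_h(n))$ for some $h$.

**Fraïssé limits.** Let $K$ be a class of finite structures in a finite relational language. Suppose it contains the empty structure, is closed under isomorphism and substructures, and has amalgamation. Then there is a countable structure $M$ whose finite substructures are, up to isomorphism, the members of $K$, and which has the *extension property*: if $B\subseteq B'$ are in $K$, every embedding of $B$ into $M$ extends to $B'$.

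The theory of $M$ has quantifier elimination. It is axiomatized by the instances of the extension property together with the sentences excluding finite structures outside $K$, so it is decidable when $K$ is. See [14, Sections 7.1 and 7.4].

## 3. Separating the levels of higher-order collapse

**Theorem 1.** *For every $k\ge1$ there is a decidable complete theory that is $(k+1)$-RQC but not $k$-RQC.*

We attach a theory $T_J$ to each set $J$ of positive integers, and show that its level of collapse is governed by the order needed to define $J$.

### 3.1. From sets of numbers to theories

Let $L$ consist of two ternary relations, $\mathsf{Ord}$ and $\mathsf{Cyc}$. A *wheel of size $n\ge 1$* is a pair $(a,X)$ with $a\notin X$, where $X$ can be listed without repetition as $x_1,\dots,x_n$ so that
$$\mathsf{Ord}(a,x_i,x_j)\iff i<j,\qquad \mathsf{Cyc}(a,x_i,x_j)\iff j\equiv i+1 \pmod n .$$
Let $K_J$ be the class of finite structures all of whose wheels have size in $J$.

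This class is closed under substructures. To amalgamate two members over their common part, take their union with no further tuples. Any two points of a wheel occur together in a tuple, so every wheel of the union lies in one of the two members. Thus $K_J$ has a Fraïssé limit. Its complete theory $T_J$ is decidable whenever $J$ is.

**Proposition 1.** *Over $T_J$, some $L_P$ sentence expresses $|P|\in J$. If this sentence is equivalent to a $k$-RQ one, then $J$ is a $k$-spectrum.*

*Proof.* Consider the sentence "$(a,P)$ is a wheel for some $a$". It is first-order: it says that $P$ is nonempty, $a\notin P$, $\mathsf{Ord}(a,\cdot,\cdot)$ linearly orders $P$, and $\mathsf{Cyc}(a,\cdot,\cdot)$ is the cyclic successor relation of that order on $P$. It clearly implies $|P|\in J$.

Conversely, let $|P|\in J$. To the structure induced on $P$, add a new point $a$ and just those tuples $(a,x,y)$ needed to make $(a,P)$ a wheel. A new wheel $(a',X)$ must involve $a$. Since $a$ occurs only in first coordinates, $a'=a$. Then $X$ is a nonempty subset of $P$ closed under cyclic successor, so $X=P$. Hence the extension lies in $K_J$, and the extension property supplies a witness.

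Now take an equivalent $k$-RQ sentence, and make its $L$-formulas quantifier-free. Sets of every finite size carrying no tuples belong to $K_J$, and so occur in the limit. Replacing each $\mathsf{Ord}$ and $\mathsf{Cyc}$ atom by "false" therefore gives a pure sentence with spectrum $J$. ∎

**Proposition 2.** *If $k\ge2$ and $J$ is a $k$-spectrum, then over $T_J$ every $L_V$ formula is equivalent to a $k$-RQ formula.*

*Proof.* Given $\phi(\vec y)$, let $q$ be its quantifier depth plus the length of $\vec y$. Let $A$ be the active domain of $(M,I)$, viewed as a substructure of $M$.

The case $|A|\le q$ is handled by a $1$-RQ formula. It names the elements of $A$, splits over the finitely many interpretations of $V$ on them, and replaces the $V$-atoms of $\phi$ by Boolean combinations of equalities.

So let $|A|>q$. Identify $A$ with the diagonal of $W=A\times A$, which leaves at least $q$ spare points. We simulate the quantifiers of $\phi$ inside $W$. A *chart* is a structure $B\in K_J$ that extends $A$ and has domain contained in $W$. It is given by finitely many relations on $A$. Being a chart is a $k$-RQ condition: $B$ agrees with $M$ on $A$, and for each wheel $(a,X)$ of $B$, the pure sentence defining $J$ holds in $X$.

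Translate each subformula $\chi(\vec x)$ into a $k$-RQ formula $\chi^*(B,\vec b)$, as follows.

- Atoms are evaluated in $(B,I)$.
- The translation commutes with Boolean connectives.
- $(\exists x\,\chi)^*(B,\vec b)$ says that $\chi^*(B',\vec b,b)$ holds for some $b\in W$ and some chart $B'$ extending $B$ with domain $B\cup\{b\}$.

Suppose $f:B\to M$ is an embedding fixing $A$ pointwise, and $|W\setminus B|$ is at least the quantifier depth of $\chi$. We claim that
$$(M,I)\models\chi(f(\vec b))\iff\chi^*(B,\vec b).$$
In the induction on $\chi$, only the quantifier step needs comment. A witness in $M$ either lies in $f(B)$ or can be copied onto a spare point, giving a chart $B'$ and an extension of $f$. Conversely, $f$ extends to any proposed $B'$ by the extension property.

Thus $\phi(\vec y)$ holds exactly when $\phi^*(B,\vec b)$ holds for some $\vec b$ and some chart $B$ with domain $A\cup\vec b$ such that $\vec b\mapsto\vec y$ defines an embedding over $A$. Such a chart always exists, and the embedding condition is expressed by comparing atomic formulas with parameters ranging over $A$. ∎

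### 3.2. Separating spectra by padding

Write $J^{(0)}=J$ and $J^{(i+1)}=\{2^n:n\in J^{(i)}\}$.

**Lemma 1.** *If $J^{(1)}$ is a $k$-spectrum, then $J$ is a $(k+1)$-spectrum. If $J$ is elementary, then some $J^{(h)}$ is a $2$-spectrum. In particular, every elementary set is the spectrum of a pure sentence.*

*Proof.* Take a sentence with spectrum $J^{(1)}$, and let its individual variables range over subsets of the domain. This raises every order by one and gives a sentence with spectrum $J$.

If $J$ is decidable in time $O(\exp_h(n))$, then "$N\in J^{(h)}$" is decidable in time polynomial in $N$. Fagin's theorem gives the second statement. The third follows from the first two. ∎

**Proposition 3.** *For every $k\ge1$, some $(k+1)$-spectrum is not a $k$-spectrum.*

*Proof.* For $k=1$ take the even numbers, since $1$-spectra are finite or cofinite.

For $k\ge2$, let $\sigma_n$ be the pure sentence of order at most $k$ coded by the binary string of $n$, with the types of its variables written out. If $n$ codes no such sentence, let $\sigma_n$ be "false". The diagonal set
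$$J=\{n:\sigma_n\text{ fails in an $n$-element set}\}$$
is not a $k$-spectrum. It is elementary by exhaustive search, since each variable of $\sigma_n$ has at most $f_k(n)$ values, where $f_1(n)=n$ and $f_{j+1}(n)=2^{f_j(n)^n}$.

By Lemma 1, some $J^{(h)}$ is a $k$-spectrum. For the least such $h$, the set $J^{(h-1)}$ is a $(k+1)$-spectrum and not a $k$-spectrum. ∎

*Proof of Theorem 1.* Take $J$ from Proposition 3. Spectra are decidable, so $T_J$ is decidable. It is $(k+1)$-RQC by Proposition 2, and not $k$-RQC by Proposition 1. ∎

Proposition 1 also shows that evaluating a fixed sentence over a decidable theory can be as hard as any prescribed decidable set. Since spectra are elementary, a decidable non-elementary $J$ gives a decidable theory that is not $\omega$-RQC.

## 4. An obstruction to collapse that survives expansion of the signature

Fix a structure $M$ and an $L_P$ sentence $\psi$.

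**Definition 2.** For a finite $S\subseteq M$ and $u\in M\setminus S$, the *trace* of $u$ on $S$ is
$$\{Q\subseteq S:(M,\,Q\cup\{u\})\models\psi\}.$$

**Lemma 2** (Counting lemma). *Suppose that, in some expansion of $M$, $\psi$ is equivalent to a $k$-RQ sentence for some $k$. Then there are constants $d,r$ such that every finite $S$ carries at most $2^{d(|S|+1)^r}$ distinct traces.*

*Proof.* Let $\theta$ be the $k$-RQ sentence. It is built from finitely many first-order formulas $\delta_1,\dots,\delta_d$ of the expanded language, each with at most $r$ free variables. For $u\notin S$, record the truth value of each $\delta_i$ on each tuple from $S\cup\{*\}$, reading $*$ as $u$. This record has at most $d(|S|+1)^r$ bits.

Suppose $u$ and $u'$ have the same record, and let $Q\subseteq S$. The bijection $Q\cup\{u\}\to Q\cup\{u'\}$ fixing $Q$ pointwise preserves every $\delta_i$. It extends to objects of all orders over these two sets, and $\theta$ quantifies only over such objects. So $\theta$ has the same truth value on both sets. Hence $u$ and $u'$ have the same trace. ∎

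The number of traces does not depend on the expansion. To prove that a theory is persistently unrestricted, it is therefore enough to find a sentence with too many traces in each of its models.

**Theorem 2.** *The theory of any infinite Boolean algebra is persistently unrestricted.*

*Proof.* Let $\psi$ say that no member of $P$ lies below the join of the others:
$$\forall x\in P\ \exists z\ \big[\,0\ne z\le x\ \text{ and }\ \forall y\in P\ (y\neq x\to y\wedge z=0)\,\big].$$
Fix $m\geq 1$, and let $C,D$ range over the $m$-element subsets of $\{1,\dots,2m\}$. Since the algebra is infinite, we can choose pairwise disjoint nonzero elements $d_1,\dots,d_{2m}$ and $e_C$, one for each $C$. For $i\le 2m$, and for each family $\mathcal A$ of $m$-element subsets, put
$$s_i=d_i\vee\bigvee_{C\not\ni i}e_C,\qquad u_{\mathcal A}=\bigvee_{C\in\mathcal A}e_C .$$

Consider $P=\{s_i:i\in D\}\cup\{u_{\mathcal A}\}$. For $x=s_i$, the element $z=d_i$ is a witness. The join of the $s_i$ with $i\in D$ is disjoint from $e_D$ and lies above every other $e_C$. So $x=u_{\mathcal A}$ has a witness exactly when $D\in\mathcal A$.

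Thus the $u_{\mathcal A}$ have $2^{\binom{2m}{m}}$ distinct traces on $\{s_1,\dots,s_{2m}\}$. For large $m$ this exceeds any bound of the form in Lemma 2. ∎

The sentence $\psi$ mentions only $0$, inclusion and disjointness, and the configuration can be realized by finite sets. Identify each natural number with the set of positions of its nonzero binary digits. Inclusion and disjointness are then definable in Büchi arithmetic $(\mathbb N,+,V_2)$, where $V_2(x)$ is the largest power of $2$ dividing $x$. So this theory is persistently unrestricted too.

## 5. Failure of collapse for finite and pseudo-finite fields

A *pseudo-finite* field is an infinite model of the theory of finite fields. Our main theorem is the following.

**Theorem 3.** *For every prime $p$ there is an $L_P$ sentence $\psi$, over the language of rings, with the following property. In no expansion of a pseudo-finite field of characteristic $p$ is $\psi$ equivalent to a $k$-RQ sentence, for any $k$. In particular, the theory of such a field is not $\omega$-RQC.*

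### 5.1. Proof of the main theorem

Let $F$ be a finite or pseudo-finite field of characteristic $p$, and put
$$H=\{z^p-z:z\in F\}.$$
The map $z\mapsto z^p-z$ is additive with kernel $\mathbb F_p$. So $H$ is an additive subgroup of index $p$ when $F$ is finite. This is a first-order statement, so it also holds when $F$ is pseudo-finite. Fix an $\mathbb F_p$-linear map $\lambda:F\to\mathbb F_p$ with kernel $H$. Linear independence, and the span $\langle X\rangle$, are always taken over $\mathbb F_p$.

**Lemma 3.** *If $b_1,\dots,b_n\in F$ are linearly independent, then $u\mapsto(\lambda(ub_1),\dots,\lambda(ub_n))$ maps $F$ onto $\mathbb F_p^{\,n}$.*

*Proof.* Otherwise the image lies in a hyperplane, so there are $c_i\in\mathbb F_p$, not all zero, with $\sum c_i\lambda(ub_i)=0$ for all $u$. Then $b=\sum c_ib_i$ is nonzero and $F=Fb\subseteq H$, a contradiction. ∎

**Lemma 4.** *Let $Y\subseteq F$ be finite. For all but finitely many $t\in F$, the elements $1/(t+y)$ for $y\in Y$ are defined and, together with $1$, linearly independent.*

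*Proof.* Consider a rational function $c+\sum_{y\in Y}c_y/(X+y)$ with coefficients in $\mathbb F_p$, not all zero. It either has a pole or is a nonzero constant, so it has finitely many zeros. There are finitely many such functions. ∎

Lemma 3 makes spans definable. For finite $X\subseteq F$,
$$y\in\langle X\rangle\iff\forall u\,\big[(\forall x\in X\ \,ux\in H)\to uy\in H\big].\tag{1}$$
The forward direction holds because $H$ is a subspace. For the converse, if $y\notin\langle X\rangle$, apply Lemma 3 to a basis of $\langle X\rangle$ together with $y$.

If $B$ is finite and linearly independent, its sum $\sum B$ is the unique element of $\langle B\rangle$ all of whose coefficients are $1$. So it is defined by
$$\mathsf{Sum}(y,B):\qquad y\in\langle B\rangle\ \wedge\ \forall b\in B\ \ \ y-b\in\langle B\setminus\{b\}\rangle .$$
By (1), this is first-order in a predicate for $B$.

*Proof of Theorem 3.* Let $F$ be pseudo-finite, and let
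$$\psi:\qquad \exists u\in P\setminus H\ \ \exists y\ \big[\,\mathsf{Sum}(y,P\cap H)\ \wedge\ u\in yH\,\big].$$
Informally, $u$ stores a table of bits, and the sum of $P\cap H$ is the address at which the table is read.

Fix $n$. Since $H$ is infinite, it contains a linearly independent set $B$ of size $n$. It also contains an element $t$ satisfying the conclusion of Lemma 4 for $Y=\langle B\rangle$. In particular $t\notin\langle B\rangle$, so $S=B\cup\{t\}$ is a linearly independent subset of $H$.

The $2^n$ sums $\sum Q$, for $Q\subseteq B$, are distinct members of $Y$. So for any family $\mathcal A$ of subsets of $B$, Lemma 3 gives an element $u_{\mathcal A}$ with
$$\lambda(u_{\mathcal A})=1,\qquad\text{and}\qquad \lambda\Big(\frac{u_{\mathcal A}}{t+\sum Q}\Big)=0\iff Q\in\mathcal A\quad\text{for all }Q\subseteq B.$$
For $P=Q\cup\{t,u_{\mathcal A}\}$ we have $P\setminus H=\{u_{\mathcal A}\}$ and $P\cap H=Q\cup\{t\}$. Hence $\psi$ holds of $P$ exactly when $Q\in\mathcal A$.

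The set $S$, of size $n+1$, therefore carries at least $2^{2^n}$ traces. As $n$ is arbitrary, Lemma 2 completes the proof. ∎

The theory of finite fields of characteristic $p$ is not $\omega$-RQC either. Indeed, the equivalence of $\psi$ with a given $k$-RQ sentence on sets of a fixed size is a first-order statement about the field. If the two were equivalent in infinitely many finite fields of characteristic $p$, they would be equivalent in a pseudo-finite ultraproduct of those fields.

### 5.2. Iterated power sets and lower bounds

The sentence $\psi$ depends on how $P$ sits in the field. For completeness, we show that the same lemmas give the results of [3] on sentences that depend only on $|P|$, and on decision procedures. The construction in this subsection is theirs.

**Theorem 4** ([3]). *For each $p$ and $k$ there are $L_P$ formulas, with parameters $\vec t=t_1,\dots,t_{k-1}$, defining sets $P_1=P,P_2,\dots,P_k$, relations $E_i\subseteq P_i\times P_{i+1}$, and a condition $\mathsf{good}(\vec t)$, such that the following hold for every finite $P\subseteq F$.*

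- *If $\mathsf{good}(\vec t)$ holds, then $y\mapsto\{x:x\,E_i\,y\}$ is a bijection from $P_{i+1}$ onto the power set of $P_i$, for each $i<k$.*
- *If $F$ is pseudo-finite, then good parameters exist.*

*Proof.* Given $P_i$, put $B_i=\{1/(t_i+x):x\in P_i\}$. Let $\mathsf{good}$ say that, for each $i<k$, no denominator vanishes and no $b\in B_i$ lies in $\langle B_i\setminus\{b\}\rangle$. Let $P_{i+1}$ consist of the elements of $\langle B_i\rangle$ whose coefficients are all $0$ or $1$. Let $x\,E_i\,y$ say that the coefficient of $1/(t_i+x)$ in $y$ is $1$.

The coefficient of $b$ in $y$ is $c$ exactly when $y-cb\in\langle B_i\setminus\{b\}\rangle$, so these definitions are first-order by (1). For good parameters, the bijections and the finiteness of each $P_i$ follow by induction. When $F$ is infinite, Lemma 4 supplies $t_1,t_2,\dots$ in turn. ∎

**Corollary 1** ([3]). *Fix a prime $p$.*

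1. *Over a pseudo-finite field of characteristic $p$, for each $k$, some $L_P$ sentence depending only on $|P|$ has no $k$-RQ equivalent.*
2. *There is no elementary-time decision procedure for the theory of such a field, of all such fields, of the finite fields of characteristic $p$, or of all finite fields.*

*Proof.* Let $\sigma$ be a pure sentence with spectrum $J$. Code tuples by Kuratowski pairs, using iterated singletons to align levels. Then $\sigma$ becomes a first-order statement $\sigma'(\vec t)$ about a sufficiently tall tower from Theorem 4. Put
$$\hat\sigma=\forall\vec t\,\big(\mathsf{good}(\vec t)\to\sigma'(\vec t)\big).$$
If $|P|\in J$, then $\hat\sigma$ holds. For nonempty $P$ in a pseudo-finite field, the converse holds too.

For (1), we may assume $k\ge2$. Take $J$ from Proposition 3, and suppose $\hat\sigma$ has a $k$-RQ equivalent. By Ramsey's theorem, there is an infinite sequence of distinct field elements on which its finitely many $L$-formulas depend only on the order pattern of the indices. Replace them by formulas in that order, and quantify existentially over a linear order. This makes $J$ a $k$-spectrum, a contradiction.

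For (2), consider the ring sentence "if $p=0$, then for all distinct $x_1,\dots,x_n$, $\hat\sigma$ holds of $\{x_1,\dots,x_n\}$". It can be written in time polynomial in $n$. If $n\in J$, it holds in all finite and pseudo-finite fields. If $n\notin J$, it fails in every pseudo-finite field of characteristic $p$, and hence in some finite field of characteristic $p$.

An elementary-time procedure for any of the listed theories would thus decide every spectrum in time $O(\exp_h(n))$, for a single $h$. By Lemma 1 this includes every elementary set, contradicting the time hierarchy theorem. ∎

## 6. Discussion and open issues

Collapse fails for Boolean algebras, Büchi arithmetic and pseudo-finite fields of positive characteristic for a common reason. One element can store exponentially many bits, and a first-order sentence can address those bits by the subsets of a small set. Finitely many formulas of fixed arity cannot supply that much information, whatever symbols are added to the language.

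We have not revisited the results of [3] on the size of quantifier elimination, on monadic signatures, or on the collapse of isomorphism-invariant sentences in Boolean algebras.

Our arguments leave two questions of [3] untouched. The first concerns pseudo-finite fields of characteristic $0$, whose additive groups have no proper subgroup of finite index to play the role of $H$. The second is whether all the levels of collapse can be separated by NIP theories.
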